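\documentclass[preprint,aps]{revtex4-2}
\usepackage{amsmath,amssymb}
\begin{document}
\title{Nonreciprocal sound velocity at zero frequency in antiferromagnets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The long-wavelength limit of sound propagation in antiferromagnets at
zero magnetic field is studied by means of (i) the general spin-lattice
equations of motion, (ii) a solvable three-dimensional model and (iii)
sum rules. The nonreciprocal bulk effects predicted so far for these
materials rest on spin-orbit coupling and disappear at low frequency.
We show that in a noncoplanar antiferromagnet without net moment,
exchange striction alone gives sound different velocities in opposite
directions at zero frequency. The ratio of the two velocities can take
any value. We also derive an upper bound on phonon nonreciprocity that
holds at every wave vector, spin length and temperature, and we show
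that it is sharp. An estimate and a candidate material are given.
\end{abstract}

\maketitle

\paragraph*{Introduction}

Light in a magnetoelectric crystal can travel faster in one direction
than in the opposite one \cite{Tokura}. Since the magnetoelectric tensor
has a static limit, this difference persists at low frequency. An
acoustic counterpart, based on the magnetoelastic coupling
\cite{Kittel}, was predicted in 1998 by Valent\'{\i}, Gros and
Muthukumar \cite{VGM}. They found $\omega(k)\neq\omega(-k)$ for
transverse phonons in collinear antiferromagnets that break inversion
$I$ and time reversal $\Theta$ but preserve $I\Theta$. For MnTiO$_3$
they estimated a relative difference of $10^{-4}$ at the magnon-phonon
resonance. Zero-field effects have since been obtained from the
molecular Berry curvature \cite{Ren} and from hybridization with
nonreciprocal magnons \cite{EPJB}. Nonreciprocal bulk sound has been
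observed in chiral magnets in a field \cite{Nomura1,Nomura2}, and
nonreciprocal surface waves have been studied in synthetic
antiferromagnets \cite{Verba,Kuss}.

The bulk effects just listed need spin-orbit coupling and, unlike the
optical one, are corrections of higher order in $k$. The relative
velocity difference measured in Ref.~\cite{Nomura2}, for instance, is
described by the cube of the frequency. A difference that survives at
$k\to0$ follows from a term coupling strain to lattice velocity
\cite{Dong}, which signals a loss of Galilean invariance \cite{Yeh}.
Go and Kim \cite{Go} recently derived such a term for a ferromagnetic
film on a substrate with Rashba coupling. Two other works are close to
ours. Kreisel {\it et al.}\ \cite{Kreisel} showed that mixing with
magnons changes the sound velocity in the field-induced cone state of
Cs$_2$CuCl$_4$. Li, Lu and Wan \cite{Li} showed that the gapless spin
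waves of noncoplanar magnets can be nonreciprocal without spin-orbit
coupling.

In this Letter we ask whether the sound velocity proper,
$\lim_{k\to0}\omega/|k|$, can be nonreciprocal in a Galilean invariant
bulk antiferromagnet with no field and no net moment. It cannot if the
spin waves have a gap, nor if $I\Theta$ is a symmetry. It can in
noncoplanar exchange magnets, and we give a stable lattice model in
which the ratio of the two velocities is arbitrary. We then determine
how large any phonon nonreciprocity can be for a given static softening
of the lattice. We work with the linearized equations of motion, as in
Refs.~\cite{Kittel,VGM}. The upper bound does not need this
approximation.

\paragraph*{Gapped magnets}

We first derive the long-wavelength equations in a form that covers both
the gapped and the gapless case. Consider ions with positions
${\bf r}_i$ and spins $S_i{\bf n}_i$, $|{\bf n}_i|=1$, described by
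\begin{equation}
H=\sum_i\frac{{\bf p}_i^2}{2m_i}+U(\{{\bf r}_i\},\{{\bf n}_i\}),
\qquad
\hbar S_i\dot{\bf n}_i=\frac{\partial U}{\partial{\bf n}_i}\times{\bf n}_i .
\label{H}
\end{equation}
$U$ is smooth, of finite range and invariant under rigid translations.
We expand about a periodic equilibrium state. The vector $\psi$ collects,
for one magnetic cell, the displacements and the two transverse
components of each $\delta{\bf n}_i$. A wave
$\psi\exp[i(kz-\omega t)]$ along an arbitrary axis $\hat z$ obeys
$T\psi=0$, where
\begin{equation}
T(k,\omega)=\Phi(k)-\omega^2M-i\omega G,\qquad
\Phi(k)=\Phi_0+ik\Phi_1+k^2\Phi_2+O(k^3).
\label{T}
\end{equation}
$\Phi$ is the Hessian of $U$, with $\Phi_0,\Phi_2$ real symmetric and
$\Phi_1$ real antisymmetric. The mass matrix $M$ acts on the
displacements only. The antisymmetric matrix $G$ acts on the spins only:
\begin{equation}
\psi^TG\psi'=\sum_i\hbar S_i\,{\bf n}_i\cdot
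(\delta{\bf n}_i\times\delta{\bf n}_i').
\label{G}
\end{equation}

We assume that the state is stable, in the sense that $\Phi(k)$ exceeds a
positive multiple of $k^2$ for small $k$. We also assume that the kernel
of $\Phi_0$ is spanned by the three translations and by $\nu$ uniform
spin rotations $\delta{\bf n}_i=\vec\theta\times{\bf n}_i$. A spin-wave
gap means $\nu=0$. For $\nu>0$ we take the net moment to vanish.

Let $P$ project on this kernel. The matrix
$P\Phi(k)P=ikP\Phi_1P+O(k^2)$ is positive for both signs of $k$, so that
$P\Phi_1P=0$. For two rotations Eq.~(\ref{G}) equals
$\hbar(\vec\theta\times\vec\theta\,')\cdot\sum_iS_i{\bf n}_i$, so that
$PGP=0$. We now put $\omega=vk$ and eliminate the components of $\psi$
orthogonal to the kernel, on which $\Phi_0$ is invertible. The remaining
matrix is $k^2D(v)+O(k^3)$, with
\begin{equation}
D(v)=P\left[\Phi_2-v^2M-(\Phi_1-vG)^T\Phi_0^{-1}(\Phi_1-vG)\right]P .
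\label{D}
\end{equation}
Hence $k^{-2(3+\nu)}\det T(k,vk)$ tends to a nonzero constant times
$\det D(v)$, uniformly for bounded complex $v$.

Write $D=D_0+vD_1-v^2D_2$. Stability gives $D_0>0$. The matrix
$D_2=P(M+G^T\Phi_0^{-1}G)P$ is positive too, because $M$ is positive on
translations and $G$ maps a rotation to a nonzero vector orthogonal to
the kernel. If $D(v)\psi=0$, the scalar equation
$\psi^\dagger D(v)\psi=0$ then forces $v$ to be real and nonzero.
Scaling $D_1$ continuously to zero shows that $3+\nu$ roots of $\det D$
are positive and $3+\nu$ are negative. The same elimination at $k=0$
shows that $\det T(0,\omega)$ has a zero of order $2(3+\nu)$ at
$\omega=0$. By Hurwitz's theorem, the roots of $\det D$ are therefore
the limits of $\omega/k$ for all gapless branches. Positive roots are
waves running forward and negative roots are waves running backward.

For $\nu=0$ we have $GP=0$ and thus $D_1=0$. The sound velocities of a
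gapped magnet are reciprocal, whatever its symmetry, anisotropy or
magnetization. Moreover $T(-k,-\omega)=T(k,\omega)^T$, so
$\det T(k,vk)$ is even in $k$ and the velocity of a nondegenerate branch
is corrected only at order $k^2$. This is the lattice version of the
statement that the coupling of Refs.~\cite{Dong,Yeh,Go} requires broken
Galilean invariance.

\paragraph*{Gapless antiferromagnets}

For $\nu>0$ we split $D$ into translations and rotations. Since $G$
annihilates the former and $M$ the latter,
\begin{equation}
D(v)=\begin{pmatrix}
C-\rho v^2 & \gamma+v\eta\\
(\gamma+v\eta)^T & \kappa+vw-\chi v^2
\end{pmatrix}.
\label{block}
\end{equation}
Here $\rho$ is the mass, $C$ the acoustic tensor, $\kappa>0$ the spin
stiffness and $\chi>0$ the susceptibility, all per cell. The lower block
describes the spin waves of a noncollinear magnet \cite{Halperin},
including the nonreciprocal term $w$ of Ref.~\cite{Li}. The coefficient
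$\eta$ is the magnetization induced by strain (piezomagnetism
\cite{Lukashev}) and $\gamma$ is the spin current induced by strain
\cite{Nunez}. Neither needs spin-orbit coupling.

The upper block is still even in $v$. The spin waves, however, now enter
at the same order in $k$ as the sound. The response of the displacement
to a force is $k^{-2}[C-\rho v^2-\Sigma(v)]^{-1}$, where
\begin{equation}
\Sigma(v)=(\gamma+v\eta)(\kappa+vw-\chi v^2)^{-1}(\gamma+v\eta)^T .
\label{Sigma}
\end{equation}
Suppose that a single spin wave takes part, either because $\nu=1$ or
because symmetry decouples the others. With
$X=\gamma\eta^T+\eta\gamma^T$, the identity $\Sigma(v)=\Sigma(-v)$ is
equivalent to
\[
\kappa X=w\gamma\gamma^T,\qquad -\chi X=w\eta\eta^T .
\]
These imply $w(\chi\gamma\gamma^T+\kappa\eta\eta^T)=0$. If $w\neq0$ we
need $\gamma=\eta=0$. If $w=0$ we need $X=0$, that is, $\gamma=0$ or
$\eta=0$. Thus {\it the acoustic response is nonreciprocal at zero
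frequency if and only if at least two of $\gamma$, $\eta$ and $w$ are
nonzero}. In particular, the bare spin waves may be reciprocal.

Two classes of magnets are excluded by symmetry, for any $\nu$. The
operation $I\Theta$ reverses a translation and leaves $\vec\theta$ and
$v$ unchanged. If it is a symmetry, as in Refs.~\cite{VGM,Ren}, then
$\gamma=\eta=0$. A collinear or coplanar exchange magnet is invariant
under $\Theta$ followed by a spin rotation by $\pi$, which makes its
whole spectrum reciprocal \cite{Li}.

\paragraph*{Zero-frequency effect}

We now show that the remaining possibility is realized in the ground
state of a pair Hamiltonian. Take ions of mass $m$ and spin $S$ on a
simple cubic lattice with sites ${\bf r}=(x,y,z)$ and unit spacing. For a
bond $b=(ij)$ let $\ell_b$ be the change of its length and
$h_b={\bf n}_i\cdot{\bf n}_j+\frac13$. We choose
\begin{equation}
U=\sum_b\left(\frac{K_b}{2}\ell_b^2+g_b\ell_bh_b+\frac{B_b}{2}h_b^2\right)
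+\frac J2{\sum_{(ij)}}'|{\bf n}_i-{\bf n}_j|^2 .
\label{U}
\end{equation}
The first sum runs over the following bonds from ${\bf r}$ to
${\bf r}+{\bf d}$, where $\sigma,\sigma'=\pm1$ and $\tau=(-1)^y$ refers
to the site ${\bf r}$:
\[
\begin{array}{l|c|ccc}
 & {\bf d} & K_b & B_b & g_b\\ \hline
\text{in-layer} & (1,0,0),\ (0,1,0),\ (1,\pm1,0) & K_0 & B_0 & 0\\
\text{vertical} & (0,0,1) & K_0 & 0 & 0\\
\text{type 1} & (\sigma,0,1) & K_1 & B_1 & \sigma\tau g_1\\
\text{type 2} & (\sigma,\sigma',1) & K_2 & B_2 & \sigma\tau g_2
\end{array}
\]
The primed sum runs over ${\bf d}=(2,0,0)$, $(0,2,0)$ and $(0,0,1)$. We
take $K_j,B_j,J>0$ and $g_j^2<K_jB_j$. A bond thus carries a central
force, a biquadratic exchange and a Heisenberg exchange
$B_b/3+g_b\ell_b$ that depends on its length. $U$ is invariant under
$\Theta$, under rigid motions of the lattice and, separately, under
rotations of the spins.

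Each term of $U$ is nonnegative. All of them vanish on the undistorted
lattice with the tetrahedral order
\begin{equation}
{\bf n}^0_{\bf r}=R_{\bf r}\frac{(1,1,1)}{\sqrt3},\qquad
R_{\bf r}={\rm diag}\left((-1)^x,(-1)^y,(-1)^{x+y}\right),
\label{order}
\end{equation}
which is therefore a classical ground state. The $J$ term requires four
sublattices and the $B_0$ term fixes the angles between them, so the
order is unique up to a spin rotation and $\Theta$. The translation
$x\to x+1$ and the glide $(x,y)\to(-x,y+1)$ preserve $U$. They also
preserve (\ref{order}) when combined with spin rotations by $\pi$ about
two perpendicular axes. The net moment thus vanishes by symmetry.

To verify stability it suffices to set $g_j=0$, since for
$g_j^2<K_jB_j$ the Hessian exceeds a positive multiple of the uncoupled
one. For the spins, the $J$ term is positive away from the center of the
magnetic zone and grows there as $k^2$. At the center the $B_0$ term
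leaves only the three rotations. For the lattice, a zero mode
${\bf u}e^{i{\bf k}\cdot{\bf r}}$ needs
$({\bf d}\cdot{\bf u})(e^{i{\bf k}\cdot{\bf d}}-1)=0$ on all bonds. If
$(k_x,k_y)\neq0$, the in-layer bonds give $u_x=u_y=0$, and one of
$(0,0,1)$, $(1,0,1)$, $(1,1,1)$ then gives $u_z=0$. If
${\bf k}\parallel\hat z$, the interlayer bonds span space and give a
positive matrix times $1-\cos k$. Our assumptions hold with $\nu=3$.

For a shear wave along $\hat z$ we label the layers by $l$ and set
\begin{equation}
{\bf u}_{\bf r}=(u_l,0,0),\qquad
\delta{\bf n}_{\bf r}=\tau R_{\bf r}\left[
\theta_l\frac{(1,0,-1)}{\sqrt3}+\mu_l\frac{(-1,2,-1)}{2}\right].
\label{ansatz}
\end{equation}
Here $\theta_l$ is a rotation of layer $l$ about the second spin axis,
and $\hbar S\mu_l$ is the conjugate spin per ion. Because $U$ is
quadratic in quantities that vanish in the ground state, we need these
only to first order. With $\nabla u=u_{l+1}-u_l$, and likewise for
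$\theta$ and $\mu$, the bonds of types 1 and 2 have
\begin{align}
\ell&=\sigma\nabla u/\sqrt2, & h&=\tau h_1, &
h_1&=\tfrac{2}{\sqrt3}(\mu_l+\mu_{l+1}),\nonumber\\
\ell&=\sigma\nabla u/\sqrt3, & h&=\tau h_2, &
h_2&=\tfrac23\nabla\theta+\tfrac1{\sqrt3}\nabla\mu .
\label{bonds}
\end{align}
Of the other bonds in the first sum only $(1,0,0)$ contributes, with
$h=4\tau\mu_l/\sqrt3$.

The form (\ref{ansatz}) is preserved by the equations of motion. Indeed,
the tension $K_b\ell_b+g_bh_b$ of either type is $\sigma$ times a
function of $l$. After summing over $\sigma$ and $\sigma'$, the force
points along $\hat x$ and is the same on all ions of a layer. Likewise
$g_b\ell_b+B_bh_b$ is $\tau$ times a function of $l$. The field on a spin
is then $\tau R_{\bf r}$ times a vector depending on $l$ only, and so is
the field from the $J$ term.

The potential energy of one column of ions is
\begin{align}
E=\sum_l\Big[&\left(\tfrac12K_1+\tfrac23K_2\right)(\nabla u)^2
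+\left(\sqrt2\,g_1h_1+\tfrac4{\sqrt3}g_2h_2\right)\nabla u
+B_1h_1^2+2B_2h_2^2\nonumber\\
&+\tfrac83B_0\mu_l^2+\tfrac13J(\nabla\theta)^2+\tfrac34J(\nabla\mu)^2\Big],
\end{align}
and $m\ddot u_l=-\partial E/\partial u_l$,
$\hbar S\dot\theta_l=\partial E/\partial\mu_l$,
$\hbar S\dot\mu_l=-\partial E/\partial\theta_l$. For a plane wave we put
$q=2\sin(k/2)$, $v=\omega/q$, $\varepsilon=iqu$ and $\varphi=iq\theta$,
and obtain
\begin{equation}
\begin{pmatrix}
K-mv^2 & \gamma & \zeta\cos\frac k2+\frac{i\sqrt3}{2}\gamma q\\
\gamma & \kappa & \hbar Sv+i\Lambda q\\
\zeta\cos\frac k2-\frac{i\sqrt3}{2}\gamma q & \hbar Sv-i\Lambda q & b_k
\end{pmatrix}
\begin{pmatrix}\varepsilon\\ \varphi\\ \mu\end{pmatrix}=0 .
\label{matrix}
\end{equation}
The constants are
\begin{gather*}
K=K_1+\tfrac43K_2,\quad \zeta=4\sqrt{\tfrac23}\,g_1,\quad
\gamma=\tfrac{8}{3\sqrt3}g_2,\quad
\kappa=\tfrac{16}{9}B_2+\tfrac23J,\quad
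\Lambda=\tfrac{8}{3\sqrt3}B_2,\\
b_k=\tfrac{16}{3}B_0+\tfrac{32}{3}B_1\cos^2\tfrac k2
+\left(\tfrac43B_2+\tfrac32J\right)q^2 .
\end{gather*}
The determinant gives the dispersion relation for all $k$:
\begin{multline}
(K-mv^2)(\kappa b_k-\Lambda^2q^2-\hbar^2S^2v^2)
+2\hbar S\gamma\zeta\,v\cos\tfrac k2\\
=\gamma^2b_k+\kappa\zeta^2\cos^2\tfrac k2
+\left(\tfrac34\kappa-\sqrt3\Lambda\right)\gamma^2q^2 .
\label{exact}
\end{multline}
The one term odd in $v$ stays finite as $k\to0$. We introduce the bare
sound and spin-wave velocities $s=\sqrt{K/m}$ and
$c=\sqrt{\kappa b_0}/\hbar S$, and the couplings
\[
\alpha_1=\frac{\zeta}{\sqrt{Kb_0}}=\frac{g_1}{\sqrt{K(B_1+B_0/2)}},\qquad
\alpha_2=\frac{\gamma}{\sqrt{K\kappa}}=\frac{2g_2}{\sqrt{3K(B_2+3J/8)}} .
\]
The limit of Eq.~(\ref{exact}) is then
\begin{equation}
\left(1-\frac{v^2}{s^2}\right)\left(1-\frac{v^2}{c^2}\right)
=\alpha_1^2+\alpha_2^2-2\alpha_1\alpha_2\frac vc .
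\label{main}
\end{equation}
{\it For $g_1g_2\neq0$ the forward and backward velocities differ at zero
frequency.} In the notation of Eq.~(\ref{block}) the model has $w=0$ and
$\eta=-\hbar S\zeta/b_0$ per ion, so the effect comes entirely from the
interference of $\gamma$ and $\eta$. It is the same in all domains
related by a spin rotation and changes sign under $\Theta$.

To second order in the couplings, and for $s\neq c$, the two sound speeds
obey
\begin{equation}
\frac{v_+-v_-}{v_++v_-}=\alpha_1\alpha_2\frac{sc}{c^2-s^2}.
\label{weak}
\end{equation}
The couplings need not be small. The conditions $g_j^2<K_jB_j$ imply
$\alpha_1^2<K_1/K$ and $\alpha_2^2<4K_2/3K$, and both limits are
approached for small $B_0$ and $J$. Every point of the disc
$\alpha_1^2+\alpha_2^2<1$ therefore belongs to a stable model, and $s/c$
can be set through $m$. For $s=\sqrt8\,v_0$, $c=5v_0$ and
$\alpha_1=\alpha_2=\sqrt{7/20}$, Eq.~(\ref{main}) factorizes:
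\begin{equation}
(v-2v_0)(v+v_0)(v-5v_0)(v+6v_0)=0 .
\label{example}
\end{equation}
The slower pair is the sound, which runs twice as fast forward as
backward. On approaching the edge of the disc with $\alpha_1\alpha_2>0$,
Eq.~(\ref{main}) acquires a simple root at $v=0$. Only the backward sound
softens,
\begin{equation}
v_-\simeq c\,\frac{1-\alpha_1^2-\alpha_2^2}{2\alpha_1\alpha_2}\to0 ,
\end{equation}
while the other three roots stay away from zero. By continuity $v_+/v_-$
takes every value above one.

The sign pattern of $g_b$ serves only to make the model solvable. The
state (\ref{order}) remains a stable ground state when the constants of
the magnetic bonds are varied independently, with the period of the
magnetic cell and subject to $g_b^2<K_bB_b$. By Eq.~(\ref{D}) the odd
part of the acoustic response is a rational function of these constants.
It does not vanish identically, so it is nonzero for almost all of them.

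\paragraph*{Largest possible effect}

The large ratios above come with a strong softening of the lattice. We
now relate the two in general. Let $H$ be a quantum Hamiltonian of the
form (\ref{H}) for a finite crystal in thermal equilibrium. $U$ may be
any function of the positions and spin operators. It may include
anharmonic forces, anisotropy and external fields, among them a weak
field that selects a domain. We set $\hbar=1$ and choose a phonon
coordinate of wave vector $k\neq0$,
$Q=\sum_i\sqrt{m_i}\,e^{-ikz_i}{\bf f}_i\cdot{\bf u}_i$, with
$\sum_i|{\bf f}_i|^2=1$. Its spectral weight is
\[
dZ(\omega)=\omega\sum_{a,b}(\varrho_a-\varrho_b)
|\langle a|Q|b\rangle|^2\,\delta(\omega-E_b+E_a)\,d\omega ,
\]
where $\varrho_a$ are the Boltzmann weights. It is nonnegative. Positive
$\omega$ describes forward waves and negative $\omega$ backward waves.
An overbar will denote integration with $dZ$.

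Since $U$ contains no momenta, $\dot Q$ is a linear combination of the
${\bf p}_i$. The commutators $[Q,Q^\dagger]=0$,
$i[\dot Q,Q^\dagger]=1$ and $[\dot Q,\dot Q^\dagger]=0$ give the
standard sum rules
\begin{equation}
\overline{\omega^{-1}}=0,\qquad \overline{1}=1,\qquad \overline{\omega}=0 .
\label{sum}
\end{equation}
We assume that $\overline{\omega^2}=\omega_\infty^2$ and
$\overline{\omega^{-2}}=\omega_0^{-2}$ are finite. The first is the mean
second derivative of $U$ along $Q$, that is, the stiffness with the spins
frozen. The second is the static Kubo susceptibility of $Q$, so
$\omega_0^2$ is the stiffness with the spins relaxed. The same sum rules
hold in the linearized theory. In our model
$\omega_0^2/\omega_\infty^2\to1-\alpha_1^2-\alpha_2^2$ as $k\to0$.

Let $\omega_+>\omega_->0$. Suppose that a weight $Z_+>0$ lies in
$\omega\geq\omega_+$ and a weight $Z_->0$ in $-\omega_-\leq\omega<0$. We
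adapt the argument behind Cantelli's one-sided inequality in probability
theory. With $\Omega^2=\omega_0\omega_\infty$, the function
$Y(\omega)=\omega/\Omega-\Omega/\omega$ satisfies
\[
\overline Y=0,\qquad
\overline{Y^2}=2\left(\omega_\infty/\omega_0-1\right),
\]
and it increases on each half-line. Furthermore
\[
Y(\omega_+)+Y(-\omega_-)=(\omega_+-\omega_-)
\left(\frac1\Omega+\frac{\Omega}{\omega_+\omega_-}\right)\geq2\delta,
\qquad
\delta=\frac{\omega_+-\omega_-}{\sqrt{\omega_+\omega_-}} .
\]
For $t>0$ let $F_\pm$ be the mean values of $F=1+tY$ in the two windows.
Then $F_++F_-\geq2(1+t\delta)$, and the Schwarz inequality, used twice,
gives
\[
4(1+t\delta)^2\leq\left(\frac1{Z_+}+\frac1{Z_-}\right)
\left(Z_+F_+^2+Z_-F_-^2\right)
\leq\left(\frac1{Z_+}+\frac1{Z_-}\right)\left(1+t^2\,\overline{Y^2}\right).
\]
Large $t$ shows that $\overline{Y^2}>0$. The choice
$t=\delta/\overline{Y^2}$ yields
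\begin{equation}
\frac{(\omega_+-\omega_-)^2}{\omega_+\omega_-}\leq
2\left(\frac{\omega_\infty}{\omega_0}-1\right)
\left(\frac1{4Z_+}+\frac1{4Z_-}-1\right).
\label{bound}
\end{equation}
The right side grows when $Z_\pm$ decrease, and the two directions can be
interchanged. Hence Eq.~(\ref{bound}) holds in particular for any two
sharp lines $\omega_\pm=\omega(\pm k)$ with weights $Z_\pm$. For
$Z_\pm=Z/2$ it reads $\delta^2\leq2(\omega_\infty/\omega_0-1)(1-Z)/Z$.
Nonreciprocity thus requires both a static softening and a transfer of
weight out of the sound lines. In the example (\ref{example}) the sum
rules and $\omega_\infty=sk$ give the weights $7/12$, $4/15$, $0$ and
$3/20$. The sound lines carry $85\%$ of the total, and the two sides of
Eq.~(\ref{bound}) are $0.50$ and $0.60$.

To see that the bound is sharp, take any $\lambda>1$ and $0<Z<1$, and
define $0<\lambda'<1$ by
$Z(\lambda-1/\lambda)+(1-Z)(\lambda'-1/\lambda')=0$. Put the weight $Z/2$
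at each of $\lambda\Omega$ and $-\Omega/\lambda$, and $(1-Z)/2$ at each
of $\lambda'\Omega$ and $-\Omega/\lambda'$. This spectrum obeys
Eq.~(\ref{sum}) and has $\omega_0\omega_\infty=\Omega^2$. For the first
pair $\delta=\lambda-1/\lambda$, and $\overline{Y^2}=\delta^2Z/(1-Z)$, so
Eq.~(\ref{bound}) is an equality.

It remains to find a magnet with this spectrum. For each ${\bf r}$,
$\sigma$ and $\sigma'$, let $b$ and $b'$ be the bonds of types 1 and 2
that start at ${\bf r}$. We add to Eq.~(\ref{U}) the three-site term
\begin{equation}
\frac18\sum_{{\bf r},\sigma,\sigma'}{\bf a}^TW{\bf a},\qquad
{\bf a}=\left(\sqrt2\,\sigma\tau\ell_b,\ \tfrac32h_{b'},\
\tfrac{\sqrt3}{4}h_b\right),
\label{three}
\end{equation}
with a real positive matrix $W$. It preserves the symmetries, the ground
state and its stability. By Eq.~(\ref{bonds}), ${\bf a}$ is $\tau$ times
a function of $l$, so the form (\ref{ansatz}) is preserved as before. For
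$k\to0$ we have ${\bf a}=\tau(\varepsilon,\varphi,\mu)$, and $W$ is simply
added to the matrix in Eq.~(\ref{matrix}). As the constants in
Eq.~(\ref{U}) can be made small, the total matrix $A$ at $k=v=0$ can be
any real positive definite matrix. In units $m=S=1$, and with
$\Psi=(-v\varepsilon,\varepsilon,\varphi,\mu)$, the long-wavelength
equations read
\begin{equation}
v\Psi=-{\cal J}\,(1\oplus A)\,\Psi,\qquad
{\cal J}=\begin{pmatrix}0&1\\1&0\end{pmatrix}\oplus
\begin{pmatrix}0&1\\1&0\end{pmatrix}.
\label{first}
\end{equation}

Now prescribe four distinct velocities, two of each sign, with positive
weights that obey Eq.~(\ref{sum}). On the real functions of these four
velocities consider the form ${\cal B}(f,g)=-\overline{fg/v}$, of
signature $(2,2)$. By Eq.~(\ref{sum}), $e_1=1$ and $e_2=-v$ are null
vectors with ${\cal B}(e_1,e_2)=1$. Their ${\cal B}$-orthogonal complement
has signature $(1,1)$ and contains a second such pair $e_3,e_4$. In this
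basis ${\cal B}$ has the matrix ${\cal J}$. Since
$\overline{e_1e_j}={\cal B}(e_2,e_j)=\delta_{1j}$, the Gram matrix
$\overline{e_ie_j}$ has the form $1\oplus A$ with $A>0$. Finally,
${\cal B}(f,vg)=-\overline{fg}$ shows that multiplication by $v$ has the
matrix $-{\cal J}(1\oplus A)$.

The model with this $A$ therefore has the prescribed velocities. Its four
weights obey Eq.~(\ref{sum}) and $\overline{v^2}=A_{11}$, as do the
prescribed ones. These four equations form a Vandermonde system, so the
weights agree in the limit $k\to0$. Thus {\it every spectrum of two
forward and two backward lines allowed by the sum rules occurs in a
zero-field exchange antiferromagnet}. In particular, Eq.~(\ref{bound}) is
attained as $k\to0$ for every $\omega_\infty/\omega_0>1$ and every
$Z_+=Z_-<1/2$.

\paragraph*{Materials and estimates}

An exchange antiferromagnet can show the zero-frequency effect only if
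(i) its order is noncoplanar, (ii) $I\Theta$ is not a symmetry and (iii)
no symmetry reverses the direction of propagation. The cubic
antiferromagnet Mn$_3$IrSi \cite{Eriksson}, with point group 23, meets
these conditions along $[111]$. There the longitudinal displacement and
the spin rotation about $[111]$ are both invariant under the threefold
axis, and $\gamma$, $\eta$ and $w$ are all allowed. This is a symmetry
statement only. We have not computed the coefficients, and the conduction
electrons of this compound lie outside Eq.~(\ref{H}).

In a real crystal anisotropy must be considered. A term
$\sum_{\bf r}[(n^y_{\bf r})^2-\frac13]^2$ with positive coefficient, which
is uniaxial about the second spin axis, only shifts $b_k$ and leaves the
form of Eq.~(\ref{main}) intact. A term
$\frac d2\sum_{\bf r}[1-({\bf n}_{\bf r}\cdot{\bf n}^0_{\bf r})^2]$ adds
$2d/3q^2$ to $\kappa$ and $3d/2$ to $b_k$ in Eq.~(\ref{exact}). It opens
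a gap $\Delta=\sqrt{2db_0/3}/\hbar S$. With the shift of $b_0$ absorbed in
$c$ and $\alpha_1$, Eq.~(\ref{weak}) becomes, for $k\ll1$,
\begin{equation}
\frac{v_+-v_-}{v_++v_-}=
\alpha_1\alpha_2\frac{sc\,\omega^2}{(c^2-s^2)\,\omega^2+s^2\Delta^2}.
\label{cross}
\end{equation}
For $c>s$ there is no resonance. The asymmetry is independent of
frequency well above $\omega_*=s\Delta/\sqrt{c^2-s^2}$. Below $\omega_*$
it falls as $\omega^2$, as it must in a gapped magnet. Weakly anisotropic
ions such as Mn$^{2+}$, Fe$^{3+}$ and Gd$^{3+}$ are therefore preferable.

For an order of magnitude we take a lattice constant $a=3$~\AA,
$Ka^2=10$~eV, $s=3$~km/s, $S=5/2$ and $B_1=B_2=10$~meV, with $B_0$ and
$J$ small. An exchange varying as the tenth power of the distance
\cite{Bloch} corresponds to $|g_j|a\approx33$~meV. Then
$|\alpha_1\alpha_2|\approx0.013$ and $c\approx8$~km/s, and the plateau of
Eq.~(\ref{cross}) is about $6\times10^{-3}$, with
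$\omega_*\approx0.4\Delta$. These parameters are illustrative. The result
is some fifty times the resonant estimate of Ref.~\cite{VGM}.

\paragraph*{Conclusions}

We have shown that the sound velocity of a bulk antiferromagnet can be
nonreciprocal at zero frequency, with no field, net moment, spin-orbit
coupling or substrate. The effect requires a gapless spin wave and is
absent when $I\Theta$ is a symmetry. With one spin wave it appears exactly
when two of the three couplings $\gamma$, $\eta$ and $w$ are present. A
tetrahedral antiferromagnet with exchange striction realizes any ratio of
the two velocities. Phonon nonreciprocity in any system of the form
(\ref{H}) is limited by the sharp bound (\ref{bound}). In a weakly
anisotropic crystal the signature to look for is a plateau in the velocity
asymmetry as a function of frequency, with opposite signs in time-reversed
domains.

\begin{thebibliography}{99}
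\bibitem{Tokura} Y. Tokura and N. Nagaosa, Nat. Commun. {\bf 9}, 3740 (2018).
\bibitem{Kittel} C. Kittel, Phys. Rev. {\bf 110}, 836 (1958).
\bibitem{VGM} R. Valent\'{\i}, C. Gros and V. N. Muthukumar,
arXiv:cond-mat/9811318.
\bibitem{Ren} Y. Ren, D. Saparov and Q. Niu, Phys. Rev. Lett. {\bf 134},
206701 (2025).
\bibitem{EPJB} {\it Nonreciprocal excitations in magnon-phonon hybrid
systems: application to collinear antiferromagnets under zigzag and
honeycomb structures}, Eur. Phys. J. B (2026),
doi:10.1140/epjb/s10051-026-01172-9.
\bibitem{Nomura1} T. Nomura {\it et al.}, Phys. Rev. Lett. {\bf 122},
145901 (2019). See also A. A. Tereshchenko {\it et al.}, Phys. Rev. B
{\bf 97}, 184303 (2018).
\bibitem{Nomura2} T. Nomura {\it et al.}, arXiv:2212.00225.
\bibitem{Verba} R. Verba, V. Tiberkevich and A. Slavin, Phys. Rev. Applied
{\bf 12}, 054061 (2019). This work obtains a wide band of nonreciprocity
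by matching the dispersions of the spin wave and the surface wave in one
direction.
\bibitem{Kuss} M. K\"u{\ss} {\it et al.}, Phys. Rev. B {\bf 107}, 214412
(2023).
\bibitem{Dong} J. Dong, O. E. Sommer, T. Soejima, D. E. Parker and
A. Vishwanath, Proc. Natl. Acad. Sci. U.S.A. {\bf 122}, e2515532122 (2025).
\bibitem{Yeh} R. Yeh and Y. Ren, {\it Magnetic field induced nonreciprocal
phonons in noncentrosymmetric system}, APS meeting abstract, session
MAR-G23 (2026).
\bibitem{Go} G. Go and S. K. Kim, arXiv:2601.12656.
\bibitem{Kreisel} A. Kreisel {\it et al.}, Phys. Rev. B {\bf 84}, 024414
(2011), arXiv:1102.5342.
\bibitem{Li} X.-H. Li, Y.-M. Lu and Y. Wan, arXiv:2507.10246.
\bibitem{Halperin} B. I. Halperin and W. M. Saslow, Phys. Rev. B {\bf 16},
2154 (1977); A. F. Andreev and V. I. Marchenko, Sov. Phys. Usp. {\bf 23},
21 (1980).
\bibitem{Lukashev} P. Lukashev, R. F. Sabirianov and K. Belashchenko,
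Phys. Rev. B {\bf 78}, 184414 (2008).
\bibitem{Nunez} A. S. N\'u\~nez, Solid State Commun. {\bf 198}, 18 (2014).
\bibitem{Eriksson} T. Eriksson {\it et al.}, Phys. Rev. B {\bf 69}, 054422
(2004).
\bibitem{Bloch} D. Bloch, J. Phys. Chem. Solids {\bf 27}, 881 (1966).
\end{thebibliography}
\end{document}
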